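# Completed simple valuations: a short proof from the definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jia and Mislove proved that, for every Keimel–Lawson category $\mathcal K$, the $\mathcal K$-completion of the space of simple valuations is a monad whose algebras are the weakly locally convex $\mathcal K$-cones. We prove this with three elementary lemmas. Beyond the basic language of monads, we import only the construction of the sobrification. The proof uses neither integration nor the space of all continuous valuations. It includes a proof of Heckmann's freeness theorem, which the earlier argument quotes.

## 1. The theorem and its earlier proof

### Definitions

All spaces are $T_0$ and carry their specialisation order. Thus open sets are upper sets, continuous maps are monotone, and $\downarrow x$ is the closure of $\{x\}$. The half-line $\mathbb R_+=[0,\infty)$ has the Scott topology, whose nontrivial open sets are the intervals $(t,\infty)$.

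A **K-category** [7] is a full subcategory $\mathcal K$ of $\mathbf{Top}_0$ such that:

- $\mathcal K$ is closed under homeomorphism and contains all sober spaces;
- intersections of $\mathcal K$-subspaces of a sober space are $\mathcal K$-spaces;
- preimages of $\mathcal K$-subspaces under continuous maps between sober spaces are $\mathcal K$-spaces.

The sobrification $X^s$ consists of the irreducible closed subsets of $X$. Its open sets are the sets $\{a:a\cap U\ne\emptyset\}$ for $U$ open in $X$, and its order is inclusion. We regard $X$ as a subspace of $X^s$ through $x\mapsto{\downarrow}x$. The **completion** $KX$ is the smallest $\mathcal K$-subspace of $X^s$ containing $X$.

A **cone** is a commutative monoid with a multiplication by scalars from $\mathbb R_+$ satisfying the vector space laws that do not involve subtraction, including $0c=0$. It is **topological** if both operations are jointly continuous. Both operations are then monotone, and $0=0c\le 1c=c$ for every $c$. A topological cone is **weakly locally convex** if every point has a base of convex, not necessarily open, neighbourhoods. A **$\mathcal K$-cone** is a topological cone whose underlying space is in $\mathcal K$.

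For $x\in X$ and $U$ open, let $\delta_x(U)$ be $1$ if $x\in U$ and $0$ otherwise. The **simple valuations** are the finite sums $\sum_i r_i\delta_{x_i}$ with $r_i\in\mathbb R_+$. They form a subcone $SX$ of the topological cone $\mathbb R_+^{\mathcal OX}$. The induced topology is the weak topology, generated by the convex sets $\{\mu:\mu(U)>t\}$. So $SX$ is a weakly locally convex topological cone. The map $\delta:X\to SX$ is continuous, and a continuous $f:X\to Y$ induces the continuous linear map $Sf$ given by $(Sf)(\mu)(U)=\mu(f^{-1}U)$.

**Theorem** (Jia–Mislove [4, Theorems 3.5, 4.7 and 4.8]). *Let $\mathcal K$ be a K-category and put $T=KS$.*

1. *$TX$ is the free weakly locally convex $\mathcal K$-cone on $X$.*
2. *$T$ is a monad on $\mathbf{Top}_0$ with unit $\delta$, and it restricts to a monad on $\mathcal K$.*
3. *In both cases its Eilenberg–Moore category is isomorphic to the category of weakly locally convex $\mathcal K$-cones and continuous linear maps. The isomorphism preserves underlying spaces and maps.*

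### Earlier work

Heckmann [3, Theorems 6.7 and 6.8] proved that $SX$ is the free weakly locally convex cone on $X$, and that its sobrification is the free sober one. Goubault-Larrecq and Jia [2] used this to identify the algebras of these two monads. Jia and Mislove [4] treated general $\mathcal K$. I know of no later simplification of their proof.

That proof places $TX$ inside the space $VX$ of all continuous valuations. It rests on the following.

- The cone structure of $TX$ comes from the sobriety of $VX$ and from Keimel and Lawson's theorem that completions can be computed in an ambient $\mathcal K$-space.
- The monad structure comes from integration theory. A second argument uses a distributive law and Beck's theorem [1].
- The algebras are identified using Heckmann's freeness and retraction theorems, the classification of $S$-algebras in [2], and the closure of $\mathcal K$ under equalisers and retracts.

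Only afterwards, from the distributive law and Beck's lifting theorem, do they deduce that the completion of a weakly locally convex cone is again such a cone.

### What is new

The contribution is the proof. We reverse the order of the argument and complete an arbitrary topological cone first. This is easy because the open sets of $KX$ are the upper sets generated by the open sets of $X$, and **taking upper sets preserves both rectangles and convexity**. The first property gives joint continuity of the extended operations, and the second gives weak local convexity. We then prove Heckmann's theorem by minimising a sum of squares, without a flow or separation theorem. None of the results in the list above is assumed.

Sections 2–4 are the whole proof. Section 5 derives the companion results of [4] from the same lemmas.

Several ingredients have precedents. Fact (1) below is standard; compare [3, Theorem 2.4] and [4, §2.3]. Keimel and Lawson [6] extended algebraic operations and their laws to monotone convergence completions. Lemma 1(b) is a form of Xu's theorem [8] that $K$ preserves finite products. Xu also works one variable at a time, but we do not need his theory of $\mathcal K$-sets. The splitting in Lemma 3 is a fractional form of Hall's theorem, and the use of such splittings for valuations goes back to Jones [5] and Heckmann [3]. The quadratic potential is familiar from load balancing. The passage from an algebra to a cone follows the ideas of [2] and [3, Proposition 6.6].

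## 2. Completing a cone

Every continuous map $f:X\to Z$ into a $\mathcal K$-space extends continuously to $KX$. Indeed, the preimage of $Z$ under $f^s:X^s\to Z^s$ is a $\mathcal K$-space containing $X$, so it contains $KX$.

A closed set $a$ meets $U$ exactly when ${\downarrow}x\subseteq a$ for some $x\in U$. Hence, with upper sets taken in $KX$:

$$\text{the open sets of }KX\text{ are the sets }{\uparrow}U\text{ with }U\text{ open in }X,\text{ and }X\cap{\uparrow}U=U.\tag{1}$$

In particular, for continuous $g:KX\to Z$ and open $O\subseteq Z$,

$$g(a)\in O\iff g(x)\in O\text{ for some }x\in X\text{ with }x\le a.\tag{2}$$

**Lemma 1.**

(a) *Two continuous maps from $KX_1\times\dots\times KX_n$ to a $T_0$ space are equal if they agree on $X_1\times\dots\times X_n$.*

(b) *Every continuous map $f:X\times Y\to Z$ into a $\mathcal K$-space extends continuously to $KX\times KY$.*

*Proof.* (a) For $n=1$, by (2), the two values at any point have the same open neighbourhoods. For general $n$, apply this to one variable at a time.

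(b) For each $x\in X$, extend $f(x,-)$ to a continuous map $g(x,-):KY\to Z$. For $b\in KY$ and $O$ open, (2) gives
$$\{x:g(x,b)\in O\}=\bigcup_{y\in Y,\ y\le b}\{x:f(x,y)\in O\}.$$
So $g(-,b)$ is continuous, and it extends to a continuous map $F(-,b):KX\to Z$. Two applications of (2) give $F^{-1}(O)={\uparrow}f^{-1}(O)$. Since $f^{-1}(O)$ is a union of open rectangles $U\times V$, this set is the union of the open rectangles ${\uparrow}U\times{\uparrow}V$. ∎

By (a), extensions are unique. For continuous $f:X\to Y$, the map $Kf:KX\to KY$ is the extension of $f$.

**Lemma 2.** *Let $C$ be a topological cone. Its operations extend uniquely to make $KC$ a $\mathcal K$-cone, and the extension to $KC$ of a continuous linear map from $C$ into a $\mathcal K$-cone is linear. If $C$ is weakly locally convex, so is $KC$.*

*Proof.* By Lemma 1, addition and scalar multiplication extend uniquely to continuous maps $KC\times KC\to KC$ and $K\mathbb R_+\times KC\to KC$. Restrict the latter to $\mathbb R_+\times KC$. Once the scalars are fixed, each cone axiom is an equation between continuous maps on a power of $KC$ that holds on the same power of $C$. So is the linearity of an extended map. Lemma 1(a) gives all these equations, and also the uniqueness of the cone structure.

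Suppose that $C$ is weakly locally convex, and let $a\in O$ with $O$ open in $KC$. By (1), there is $x\in O\cap C$ with $x\le a$. Choose $U$ open in $C$ and $M$ convex with $x\in U\subseteq M\subseteq O\cap C$. Then
$$a\in{\uparrow}U\subseteq{\uparrow}M\subseteq O.$$
Here ${\uparrow}U$ is open by (1), and ${\uparrow}M$ is convex because the operations are monotone. ∎

## 3. Simple valuations are free

**Lemma 3** (Heckmann). *Let $f:X\to C$ be a continuous map into a weakly locally convex topological cone. There is a unique linear map $f^\#:SX\to C$ with $f^\#\delta=f$, and it is continuous.*

*Proof.* A simple valuation determines its coefficients. Indeed, if $\mu=\sum_{y\in F}r_y\delta_y$ with $F$ finite, and $x\in F$, then
$$r_x=\mu(W)-\mu(W\setminus{\downarrow}x),\qquad\text{where }W=X\setminus\bigcup\{{\downarrow}y:y\in F,\ x\not\le y\}.$$
So $f^\#(\sum r_i\delta_{x_i})=\sum r_if(x_i)$ is well defined, and it is the only linear map with $f^\#\delta=f$. Call the points with positive coefficient the *atoms* of a simple valuation.

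*A neighbourhood.* Let $\mu=\sum_{i=1}^n r_i\delta_{x_i}$ with all $r_i>0$, and let $O$ be an open set containing $f^\#(\mu)$. By joint continuity and weak local convexity, there are numbers $0<s_i<r_i$ and convex neighbourhoods $M_i$ of $f(x_i)$ with
$$s_1M_1+\dots+s_nM_n\subseteq O.$$
Put $U_i=f^{-1}(\operatorname{int}M_i)$ and $U_I=\bigcup_{i\in I}U_i$. The conditions
$$\nu(U_I)>\sum_{i\in I}s_i\qquad(\emptyset\ne I\subseteq\{1,\dots,n\})\tag{3}$$
define an open neighbourhood of $\mu$. We show that $f^\#(\nu)\in O$ for every $\nu$ in it.

*A splitting.* Consider the decompositions $\nu=\nu_0+\nu_1+\dots+\nu_n$ in $SX$ such that, for $i\ge1$, the atoms of $\nu_i$ lie in $U_i$. Each $\nu_i$ has its atoms among those of $\nu$, so the coefficients of these decompositions form a compact subset of a Euclidean space. This set is nonempty, since we may take $\nu_0=\nu$. Put $s_0=0$ and $d_i=\nu_i(X)-s_i$, and choose a decomposition minimising $\sum_{i=0}^n d_i^2$.

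Suppose that $I=\{i:d_i<0\}$ is nonempty. As $0\notin I$, (3) gives
$$\sum_{i\in I}\nu_i(X)<\sum_{i\in I}s_i<\nu(U_I).$$
So some $\nu_j$ with $j\notin I$ has an atom $y$ in some $U_i$ with $i\in I$. Moving a small amount $\varepsilon\delta_y$ from $\nu_j$ to $\nu_i$ changes the sum of squares by $2\varepsilon(d_i-d_j)+2\varepsilon^2$. Since $d_i<0\le d_j$, this is negative for small $\varepsilon>0$, a contradiction. Hence $\nu_i(X)\ge s_i$ for all $i$.

For $i\ge1$, the point $c_i=f^\#(\nu_i/\nu_i(X))$ is a convex combination of points of $M_i$, so it lies in $M_i$. Therefore
$$f^\#(\nu)=f^\#(\nu_0)+\sum_{i=1}^n\nu_i(X)\,c_i\ \ge\ \sum_{i=1}^n s_ic_i\in O.$$
Since $O$ is an upper set, $f^\#(\nu)\in O$. ∎

## 4. Proof of the theorem

Let $\mathcal C$ be the category of weakly locally convex $\mathcal K$-cones and continuous linear maps.

**Freeness.** By Lemma 2, $TX=KSX$ belongs to $\mathcal C$. Let $f:X\to C$ be continuous, with $C\in\mathcal C$. Extend $f$ to $SX$ by Lemma 3, and then to $TX$ by Lemma 2. This gives a continuous linear map $f^\dagger:TX\to C$ with $f^\dagger\delta=f$. It is unique because each of the two extensions is unique. This proves part 1.

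**The monad.** By part 1, the forgetful functor $\mathcal C\to\mathbf{Top}_0$ has a left adjoint $X\mapsto TX$. This adjoint sends $f$ to $(\delta f)^\dagger$, which equals $KSf$ because $KSf$ is continuous and linear and sends $\delta_x$ to $\delta_{f(x)}$. Hence $T=KS$ is a monad, with unit $\delta$ and multiplication $m_X=(\mathrm{id}_{TX})^\dagger$. It takes values in the full subcategory $\mathcal K$, so it restricts to $\mathcal K$. This proves part 2.

**The algebras.** The comparison functor of the adjunction sends $C\in\mathcal C$ to the algebra $(C,\alpha)$ with $\alpha=(\mathrm{id}_C)^\dagger$, and leaves maps unchanged. Since $\alpha$ is linear,
$$0=\alpha(0),\qquad x+y=\alpha(\delta_x+\delta_y),\qquad rx=\alpha(r\delta_x).\tag{4}$$
So the algebra determines the cone, and every morphism between such algebras is linear. It remains to show that every $T$-algebra $(A,\alpha)$ in $\mathbf{Top}_0$ arises in this way.

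Define operations on $A$ by (4). They are jointly continuous. For $a,b\in TA$, evaluate the algebra law $\alpha\circ m_A=\alpha\circ T\alpha$ at $\delta_a+\delta_b$ and at $r\delta_a$. This gives
$$\alpha(a+b)=\alpha(a)+\alpha(b),\qquad\alpha(ra)=r\alpha(a).$$
Since $\alpha\delta=\mathrm{id}_A$, the map $\alpha$ is onto. So $A$ inherits the cone axioms from $TA$, and $\alpha$ is linear.

Let $x\in O$ with $O$ open in $A$, and choose a convex neighbourhood $M\subseteq\alpha^{-1}(O)$ of $\delta_x$. Then $\alpha(M)$ is convex and $\delta^{-1}(M)\subseteq\alpha(M)\subseteq O$. So $A$ is weakly locally convex.

Extend $\delta:A\to TA$ to $\bar\delta:KA\to TA$. The map $\alpha\bar\delta:KA\to A\subseteq KA$ fixes $A$ pointwise, so it is the identity by Lemma 1(a). Thus $A=KA$ is a $\mathcal K$-space.

We have shown that $A\in\mathcal C$, and $\alpha=(\mathrm{id}_A)^\dagger$ by uniqueness. So the comparison functor is an isomorphism. Since every algebra is a $\mathcal K$-space, restricting $T$ to $\mathcal K$ does not change its category of algebras. This proves part 3. ∎

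## 5. The companion results

The proof of the theorem is complete. We now recover the results of [4] on local convexity, the distributive law and barycentres. We also check that our monad structure is the one defined there by integration.

### Local convexity

A topological cone is *locally convex* if it has a base of convex open sets. It is *locally linear* if it has a subbase of open half-spaces, that is, convex open sets with convex complement.

**Corollary 4** ([4, Theorem 5.6]). *A topological cone $C$ is weakly locally convex, locally convex or locally linear if and only if $KC$ has the same property.*

*Proof.* All three properties pass to subcones. For the converse, the first case is Lemma 2. By (1), $U\mapsto{\uparrow}U$ is an isomorphism between the lattices of open sets, so it preserves bases and subbases. It also preserves convexity, which settles the second case. Finally, (1) shows that $KC\setminus{\uparrow}U$ is the closure of $C\setminus U$. Closures of convex sets are convex by continuity of the operations, so open half-spaces go to open half-spaces. ∎

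### The distributive law

By Lemma 3, $S$ is a monad with multiplication $\beta_X=(\mathrm{id}_{SX})^\#$. The functor $K$ is a monad whose unit $\eta$ is the inclusion and whose multiplication is the identity $KKX=KX$. In this subsection $\delta_X$ has codomain $SX$.

**Corollary 5** ([4, Theorem 3.11]). *The maps $\lambda_X=(K\delta_X)^\#:SKX\to KSX$ form the unique distributive law of $S$ over $K$. The composite monad is $T$.*

*Proof.* The axiom $\lambda_X\delta_{KX}=K\delta_X$ holds by definition. Naturality and the other three axioms are listed below. Each equates two linear maps defined on a cone of simple valuations, so it suffices to precompose with $\delta$.

| Equation | Either side, precomposed with $\delta$ |
|---|---|
| $\lambda_Y\circ SKf=KSf\circ\lambda_X$ | $K(\delta_Y f)$ |
| $\lambda_X\circ S\eta_X=\eta_{SX}$ | $\eta_{SX}\delta_X$ |
| $\lambda_X\circ\beta_{KX}=K\beta_X\circ\lambda_{SX}\circ S\lambda_X$ | $\lambda_X$ |
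| $\lambda_X=K\lambda_X\circ\lambda_{KX}$ | $K\delta_X$ |

Let $\lambda'$ be any distributive law and fix $r_1,\dots,r_n\in\mathbb R_+$. The second equation prescribes the continuous map $(a_i)\mapsto\lambda'_X(\sum r_i\delta_{a_i})$ on $X^n$, and hence on $(KX)^n$ by Lemma 1(a). So $\lambda'=\lambda$.

The composite monad has unit $x\mapsto\delta_x$ and multiplication $K(K\beta_X\circ\lambda_{SX})$. The latter is continuous and linear and sends $\delta_a$ to $a$, so it equals $m_X$. ∎

### Valuations and barycentres

Let $VX$ be the cone of continuous valuations on $X$, that is, of Scott-continuous maps $\nu:\mathcal OX\to[0,\infty]$ with $\nu(\emptyset)=0$ and $\nu(U)+\nu(W)=\nu(U\cup W)+\nu(U\cap W)$. Its topology is generated by the sets $\{\nu:\nu(U)>t\}$. We give $[0,\infty]$ the Scott topology, which makes it a sober topological cone.

Since the next statement mentions integrals, we need one standard fact about them [2, §2.2]. For continuous $h:X\to[0,\infty]$, the map $\nu\mapsto\int h\,d\nu$ is continuous on $VX$ and sends $\sum r_i\delta_{x_i}$ to $\sum r_ih(x_i)$.

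**Corollary 6.** *The inclusion $SX\subseteq VX$ extends to a linear homeomorphism $j$ from $TX$ onto the smallest $\mathcal K$-subspace of $VX$ containing $SX$. If $C\in\mathcal C$, the map $f:X\to C$ is continuous, and $\Lambda:C\to[0,\infty]$ is continuous and linear, then*
$$\Lambda(f^\dagger(a))=\int\Lambda\circ f\ d\,j(a)\qquad(a\in TX).\tag{5}$$

*Proof.* By Lemma 2, evaluation at an open set $U$ extends to a continuous linear map $e_U:TX\to[0,\infty]$. Put $j(a)(U)=e_U(a)$. By (2),
$$j(a)(U)=\sup\{\mu(U):\mu\in SX,\ \mu\le a\}.$$
So $j(a)$ is Scott-continuous and vanishes on $\emptyset$. The equation $e_U+e_W=e_{U\cup W}+e_{U\cap W}$ holds by Lemma 1(a). Thus $j$ is a linear map into $VX$.

The open sets $\{e_U>t\}$ restrict to a subbase of $SX$, so by (1) they form a subbase of the $T_0$ space $TX$. Hence $j$ is an embedding, and its image is a $\mathcal K$-space. If $Z\subseteq VX$ is any $\mathcal K$-subspace containing $SX$, the inclusion $SX\to Z$ extends to $TX\to Z$. This extension equals $j$ by Lemma 1(a), so $j(TX)\subseteq Z$.

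Both sides of (5) are continuous in $a$ and agree on $SX$, so they are equal. ∎

For $f=\mathrm{id}_C$, equation (5) says that the structure map of an algebra sends each valuation to a barycentre, in the sense of [4, Definition 4.1]. For $C=TY$ and $\Lambda=e_U$, with $j$ suppressed, it reads
$$f^\dagger(\mu)(U)=\int_{x\in X}f(x)(U)\,d\mu.$$
This is the formula by which Jia and Mislove define their monad.

## References

1. J. Beck, *Distributive laws*, in Seminar on Triples and Categorical Homology Theory, Lecture Notes in Math. 80, Springer, 1969, 119–140.
2. J. Goubault-Larrecq and X. Jia, *Algebras of the extended probabilistic powerdomain monad*, Electron. Notes Theor. Comput. Sci. 345 (2019), 37–61; arXiv:1903.07472.
3. R. Heckmann, *Spaces of valuations*, Ann. New York Acad. Sci. 806 (1996), 174–200.
4. X. Jia and M. Mislove, *Completing simple valuations in K-categories*, arXiv:2002.01865 (2020). Numbering refers to the arXiv version.
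5. C. Jones, *Probabilistic Non-determinism*, PhD thesis, University of Edinburgh, 1990.
6. K. Keimel and J. D. Lawson, *Extending algebraic operations to D-completions*, Electron. Notes Theor. Comput. Sci. 249 (2009), 93–116.
7. K. Keimel and J. D. Lawson, *D-completions and the d-topology*, Ann. Pure Appl. Logic 159 (2009), 292–306.
8. X. Xu, *A direct approach to K-reflections of $T_0$ spaces*, arXiv:1911.11618 (2019).
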